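\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}[1]{{\mathbf E}\left[#1\right]}
\newcommand{\p}[1]{{\mathbf P}\left\{#1\right\}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\ret}{\mathrm{ret}}

\begin{document}

\title[Laws of the iterated logarithm for the MST]{Laws of the iterated logarithm for the local weak limit of the minimum spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the local weak limit of the minimum spanning tree of the randomly weighted complete graph, and let $B(r)$ be the ball of radius $r$ about its root. We show that almost surely
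\[
\limsup_{r\to\infty}\frac{|B(r)|}{r^3\log\log r}=\kappa,\qquad
\liminf_{r\to\infty}\frac{|B(r)|}{r^3/(\log\log r)^2}=\frac13,
\]
where $\kappa\in(1/32,1/25)$ is determined by the blow-up of an explicit integral equation. We prove corresponding laws, with constants $2/\pi^2$ and $1/2$, for invasion percolation on the Poisson-weighted infinite tree. This answers a question of Addario-Berry. The laws are deduced from sharp logarithmic asymptotics for both tails of the volume. As an application, we show that the return probability of simple random walk on $M$ fluctuates by powers of $\log\log n$.
\end{abstract}

\maketitle
\tableofcontents

\section{{\bf Introduction}}

A recent preprint of Makowiec \cite{Mak} shows that, in the local weak limit of the minimum spanning tree of the complete graph, the ball of radius $r$ has expected size $(1+o(1))r^3/36$. It leaves open the order of the largest almost sure deviations from this size. The problem goes back to Addario-Berry \cite{AB}, who asked for the precise almost sure fluctuations of the volume, both for this tree and for the invasion percolation cluster inside it. We determine these fluctuations, in both directions and including the constants. Earlier work is discussed after the statements, for which we need a few definitions.

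\subsection*{The Poisson-weighted infinite tree}
Let $U$ be the tree with root $\emptyset$ in which every vertex has countably infinitely many children. Independently for each vertex, give the edges to its children the points of a unit rate Poisson process on $[0,\infty)$ as weights, and write $W(e)$ for the weight of $e$. This is the {\em Poisson-weighted infinite tree} (PWIT) \cite{AS}. For a subtree $G$ of $U$ containing $\emptyset$, let $B_G(\emptyset,r)$ be the set of vertices of $G$ within graph distance $r$ of $\emptyset$.

\subsection*{Invasion percolation and the tree $M$}
Invasion percolation from a vertex $u$ starts with $u$ and repeatedly adds the lightest edge with exactly one endpoint in the current tree. Let $T$ be the infinite tree so obtained from $u=\emptyset$. The union of the trees obtained from all vertices $u$ is the wired minimal spanning forest of the PWIT (see \cite{LPS}), and $M$ is the component of $\emptyset$ in this forest. The minimum spanning tree of the complete graph with i.i.d.\ continuous weights converges to $M$ in the local weak sense \cite{AS,AB,NT}.

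\subsection*{The constant $\kappa$}
For $t,x\ge0$ and a parameter $q$, consider the equation
\begin{equation}\label{eq:phi3}
\Phi(t,x)=\frac12\int_0^t e^{-xs}\Big(qs+\Phi(t-s,x)^2+s\int_x^\infty\Phi(t-s,y)^2\dd y\Big)\dd s .
\end{equation}
It has a unique formal solution $\Phi=\sum_{k\ge1}q^k\Phi_k$. Here $\Phi_1(t,x)=\frac12\int_0^tse^{-xs}\dd s$, and comparing coefficients of $q^k$ expresses $\Phi_k$ as an integral of $\Phi_1,\ldots,\Phi_{k-1}$. We set
\begin{equation}\label{eq:kappa}
\kappa=\limsup_{k\to\infty}\Phi_k(1,0)^{1/k}.
\end{equation}
Thus $1/\kappa$ is the value of $q$ beyond which $\Phi(1,0)$ is infinite. Lemma~\ref{lem:kappa} shows that $1/32<\kappa<1/25$. We do not know a closed form for $\kappa$.

\subsection{Statement of results}
Our main result is the following.

\begin{thm}\label{thm:M}
Almost surely,
\[
\limsup_{r\to\infty}\frac{|B_M(\emptyset,r)|}{r^3\log\log r}=\kappa
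\qquad\text{and}\qquad
\liminf_{r\to\infty}\frac{|B_M(\emptyset,r)|}{r^3/(\log\log r)^2}=\frac13 .
\]
\end{thm}

Cubic growth of the mean volume was found by Jackson and Read \cite{JR}. Addario-Berry \cite[Theorem 1.2]{AB} proved almost sure lower and upper bounds of orders $r^3/\log^{22}r$ and $r^3e^{C\sqrt{\log r}}$. He predicted that $|B_M(\emptyset,r)|/r^3$ is tight, but has lower limit $0$ and upper limit $\infty$. Nachmias and Tang \cite{NT} improved the bounds to $r^3(\log r)^{\pm18}$, and suggested that the true corrections are powers of $\log\log r$. Tightness follows from the scaling limit of Angel and S\'enizergues \cite{AnS}.

Makowiec \cite{Mak} proved that $\p{|B_M(\emptyset,r)|\ge ar^3}\le Ce^{-ca}$ for some $C,c>0$, and deduced an almost sure upper bound of order $r^3\log r$. Applied along dyadic radii, his estimate already shows that the first limit in Theorem~\ref{thm:M} is finite. To our knowledge it was not known that this limit is positive, nor that the second limit is positive or finite.

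The same method applies to the invasion percolation cluster.

\begin{thm}\label{thm:T}
Almost surely,
\[
\limsup_{r\to\infty}\frac{|B_T(\emptyset,r)|}{r^2\log\log r}=\frac2{\pi^2}
\qquad\text{and}\qquad
\liminf_{r\to\infty}\frac{|B_T(\emptyset,r)|}{r^2/\log\log r}=\frac12 .
\]
\end{thm}

The bounds of \cite[Theorem 1.3]{AB} for $T$ are of orders $r^2/\log^{8+\eps}r$ and $r^2\log\log r$. For comparison, Barlow and Kumagai \cite{BK} studied fluctuations of this kind for the incipient infinite cluster on a tree, and Duquesne and Wang \cite{DW} computed the exact upper and lower local densities of the mass measure of the Brownian tree.

Both theorems rest on the following tail asymptotics.

\begin{thm}\label{thm:tails}
Let $a=a(r)\to\infty$ with $a=o(r)$. Then, as $r\to\infty$,
\begin{align*}
-\log\p{|B_M(\emptyset,r)|\ge ar^3}&\sim a/\kappa, &
-\log\p{|B_M(\emptyset,r)|\le r^3/a^2}&\sim a/\sqrt3,\\
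-\log\p{|B_T(\emptyset,r)|\ge ar^2}&\sim \pi^2a/2, &
-\log\p{|B_T(\emptyset,r)|\le r^2/a}&\sim a/2 .
\end{align*}
\end{thm}

We end with an application. Given $M$, let $\ret_n$ be the probability that simple random walk on $M$ started at $\emptyset$ is at $\emptyset$ at time $2n$. Nachmias and Tang \cite{NT} proved that $n^{3/4}\ret_n$ lies between two powers of $\log n$, and here too they expected powers of $\log\log n$.

\begin{thm}\label{thm:walk}
Almost surely,
\[
0<\limsup_{n\to\infty}\frac{n^{3/4}\,\ret_n}{(\log\log n)^{1/2}}<\infty,
\]
and
\[
\liminf_{n\to\infty}n^{3/4}(\log\log n)^{11/2}\,\ret_n>0,\qquad
\liminf_{n\to\infty}n^{3/4}(\log\log n)^{1/4}\,\ret_n<\infty .
\]
\end{thm}

The exponent for the downward fluctuations of $\ret_n$ is not determined by our argument, and it would be interesting to find it.

\subsection{A sketch of the proofs}
We view $M$ as a ray with multitype Poisson branching trees attached. The type of a vertex records how heavy an edge it needs in order to reach infinity. When types are measured by the percolation probability, the mean offspring operator satisfies an exact integration identity, (\ref{eq:ibp}) below. This identity lets us pass to the limit in the recursion for the generating function of the volume.

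A ball can be small because the types along the ray stay large, or because the attached trees are atypically small for their types. Both effects contribute at leading order. In suitable units, keeping the type at $x$ costs $x$ per unit length. The trees then cost $\varphi(x)$, which turns out to solve the cubic $\varphi(\varphi+3x)^2=9/2$. Minimizing $x+\varphi(x)$ gives the constant $1/3$.

For large balls, we show that the rescaled generating function converges to the solution of (\ref{eq:phi3}) for every $q<1/\kappa$. This gives the upper bound on the tail. Blow-up of the limit does not by itself give a lower bound at heights $a$ growing with $r$. For that we take a single high moment, of fixed order, which nearly attains (\ref{eq:kappa}). We use the branching to multiply it into moments of every order $o(r)$, and convert these to tail estimates.

\subsection{Outline}
Section~\ref{sec:structure} describes the branching structure. Sections~\ref{sec:small} and~\ref{sec:large} treat the lower and upper tails, and together prove Theorem~\ref{thm:tails}. Theorems~\ref{thm:M} and~\ref{thm:T} are deduced in Section~\ref{sec:lil}, and Theorem~\ref{thm:walk} in Section~\ref{sec:walk}. A short list of notation precedes the references.

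\section{{\bf The branching structure of $M$ and of $T$}}\label{sec:structure}

We treat the two trees together, setting $d=3$ for $M$ and $d=2$ for $T$. ``Increasing'' and ``decreasing'' are meant in the weak sense.

\subsection{A decomposition along the backbone}
Let $\theta(\lambda)$ be the survival probability of a Poisson$(\lambda)$ Galton--Watson tree, so that $1-\theta=e^{-\lambda\theta}$, and let $\lambda^*=\lambda(1-\theta(\lambda))$. For $\lambda>1$, differentiation gives
\begin{equation}\label{eq:thetaprime}
\theta'=(1-\theta)(\theta+\lambda\theta').
\end{equation}
Define
\[
\beta(p)=\sum_{k\ge1}\frac{p^{k-1}}{k(k+1)},\qquad 0\le p\le 1.
\]
This function increases continuously from $\beta(0)=1/2$ to $\beta(1)=1$. If $p=\theta(\lambda)$ then $\lambda=-\log(1-p)/p$. Expanding the logarithm, and then using (\ref{eq:thetaprime}), we get
\begin{equation}\label{eq:change}
\lambda^*=1-p\beta(p),\qquad (1-\theta(\lambda))\dd\lambda=\beta(p)\dd p .
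\end{equation}

For $p\in[0,1)$, let $F(p)$ be the following multitype branching tree, with root of type $p$. A vertex of type $y$ has a Poisson$(1-y\beta(y))$ number of children of type $y$. If $d=3$ it has, independently, further children whose types form a Poisson process of intensity $\beta(s)\dd s$ on $(y,1)$.

Let $(\Theta_j,j\ge0)$ be the Markov chain on $(0,1)$ which, from $p$, stays put with probability $1-p\beta(p)$ and otherwise jumps to a uniform point of $(0,p)$. It is decreasing, and
\begin{equation}\label{eq:jump}
\p{\Theta_{j+1}<y\mid\Theta_j=p}=y\beta(p)\in[y/2,y]\qquad(0<y\le p).
\end{equation}

The next proposition restates the descriptions of $T$ in \cite{AGK} and of $M$ in \cite[Section 2]{AB} and \cite[Section 2]{NT}. The backbone chain originates, for regular trees, in \cite{AGHS}. We include a proof because our parametrization is different.

\begin{prop}\label{prop:structure}
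Let $\Theta_0$ be uniform on $(0,1)$. Given $(\Theta_j)$, let $F_0,F_1,\ldots$ be independent, with $F_j$ distributed as $F(\Theta_j)$ and rooted at $b_j$. Join $b_j$ to $b_{j+1}$ for each $j$. The resulting tree, rooted at $b_0$, has the law of $M$ if $d=3$ and of $T$ if $d=2$.
\end{prop}

\begin{proof}
For a vertex $v$ of $U$, let $\xi(v)$ be the infimum, over infinite paths descending from $v$, of the supremum of the weights on the path. Then $\p{\xi(v)\le\lambda}=\theta(\lambda)$. The pairs $(w,\xi)=(W(vc),\xi(c))$, for children $c$ of $v$, form a Poisson process of intensity $\mathrm{d}w\dd\theta(\xi)$. Moreover $\xi(v)$ is the minimum of $w\vee\xi$ over these pairs, and the minimizer is almost surely unique. Let $b_0=\emptyset$, let $b_{j+1}$ be the minimizing child of $b_j$, and put $\Theta_j=\theta(\xi(b_j))$. We call $b_0,b_1,\ldots$ the {\em backbone}.

Given $\xi(b_j)=\lambda$, the minimizing pair satisfies $\xi<w=\lambda$ or $w<\xi=\lambda$, with odds $\theta(\lambda):\lambda\theta'(\lambda)$. By (\ref{eq:thetaprime}) the second case has probability $\lambda^*$. In the first case $\theta(\xi)$ is uniform on $(0,\theta(\lambda))$. The remaining pairs form an independent copy of the Poisson process restricted to $\{w\vee\xi>\lambda\}$. Given all the pairs, the subtrees at the children are independent PWITs conditioned on their values of $\xi$. So $(\Theta_j)$ is the stated chain.

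An edge $e$ is added by some invasion if and only if one of its endpoints lies in a finite component of the graph of edges lighter than $e$. An infinite path from $b_j$ avoiding $b_{j+1}$ leaves the backbone at some $b_i$ with $i\le j$, and so uses a weight exceeding $\xi(b_i)\ge\xi(b_j)\ge W(b_jb_{j+1})$. Hence the backbone lies in $M$.

Define levels by $\ell(b_j)=\xi(b_j)$, and $\ell(c)=\ell(v)\vee W(vc)$ for a child $c$ of $v$ off the backbone. We claim that two things hold for each vertex $v$ of $M$, as $M$ is revealed outwards from the backbone. First, $\ell(v)$ is the least level at which $v$ is joined to infinity, and this is achieved without using its children off the backbone. Second, the pairs of these children form the Poisson process restricted to $\{w\vee\xi>\ell(v)\}$. We have seen this for $v=b_j$. If it holds for $v$ then, apart from ties of probability zero, such a child $c$ belongs to $M$ exactly when $w<\ell(v)\vee\xi$. On $\{w\vee\xi>\ell(v)\}$ this is equivalent to $\xi(c)>\ell(c)$. Conditioning on the last event removes precisely the pairs of $c$ lying in $\{w\vee\xi\le\ell(c)\}$, so the claim holds for $c$.

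The weights of the retained edges at $v$ therefore form a Poisson process of intensity
\begin{equation}\label{eq:intensity}
\big(1-\theta(w\vee\ell(v))\big)\dd w .
\end{equation}
Giving $v$ the type $\theta(\ell(v))$ and using (\ref{eq:change}) proves the result for $M$.

Once the invasion from $\emptyset$ reaches $b_j$, the backbone always offers it an edge of weight at most $\xi(b_j)$, so it never again takes a heavier one. It thus takes finitely many edges of each $F_j$, and contains the whole backbone. Almost surely some backbone edge beyond $b_j$ has weight exactly $\xi(b_j)$. Before taking that edge, the invasion takes all vertices joined to $b_j$ by lighter edges. So $T$ consists of the vertices of each $F_j$ which have the same type as $b_j$.
\end{proof}

Raising $\ell(v)$ thins the process (\ref{eq:intensity}) and raises the levels of the children. Hence, for $p\le p'$, the tree $F(p')$ can be coupled to be a rooted subtree of $F(p)$. We use this monotonicity without further comment.

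Let $N_n(F)$ be the number of vertices of a rooted tree $F$ at height less than $n$. The ball of radius $r-1$ has size
\begin{equation}\label{eq:V}
V_r=\sum_{j=0}^{r-1}N_{r-j}(F_j).
\end{equation}
We define $V_r$ by (\ref{eq:V}) also when $\Theta_0$ has a law other than the uniform one.

\subsection{Generating functions and first moments}
Let $Hf(p)=\int_p^1\beta(s)f(s)\dd s$ if $d=3$, and let $Hf=0$ if $d=2$. The mean offspring operator is
\[
Kf(p)=(1-p\beta(p))f(p)+Hf(p).
\]
When $d=3$, Fubini's theorem gives $\int_p^1Hf=\int_p^1(s-p)\beta(s)f(s)\dd s$ for bounded $f$, and so
\begin{equation}\label{eq:ibp}
\int_p^1(f-Kf)(s)\dd s=p\,Hf(p).
\end{equation}
For real $z$, put $u_n(p;z)=\E{e^{zN_n(F(p))}}-1$. The exponential formula for Poisson processes gives
\begin{equation}\label{eq:rec}
u_0=0,\qquad 1+u_{n+1}=\exp(z+Ku_n).
\end{equation}
In particular each $u_n(\cdot\,;z)$ is bounded.

\begin{lem}\label{lem:mean}
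Let $m(p)=p^{1-d}/\beta(p)$ for $0<p<1$. Then $1+Km=m$, and for $n\ge1$,
\[
\E{|F(p)|}\le m(p)\le 2p^{1-d},\qquad \E{|F(p)|-N_n(F(p))}\le\frac{8}{np^d}.
\]
\end{lem}

\begin{proof}
The identity $1+Km=m$ is a direct computation. It implies that $\E{|F(p)|}=\sum_{j\ge0}K^j1(p)\le m(p)$, that $K^jm$ decreases in $j$, and that the second expectation is at most $K^nm(p)$. For $f(p)=4p^{-d}/\beta(p)$ one finds $f-Kf\ge2p^{1-d}\ge m$. Hence $nK^nm\le\sum_{j\ge0}K^jm\le f\le 8p^{-d}$.
\end{proof}

\section{{\bf Small balls: the lower tails in Theorem~\ref{thm:tails}}}\label{sec:small}

\subsection{The total size of $F(p)$}
For $x>0$, let $\varphi(x)$ be the positive solution of
\[
\varphi(\varphi+3x)^2=\tfrac92\quad(d=3),\qquad\qquad \varphi^2+2x\varphi=2\quad(d=2),
\]
and let $\omega=\inf_{x>0}(x+\varphi(x))$. If $d=2$ then $x+\varphi=\sqrt{x^2+2}$, so $\omega=\sqrt2$. If $d=3$, the arithmetic--geometric mean inequality for $4\varphi$, $\varphi+3x$, $\varphi+3x$ gives $8(x+\varphi)^3\ge18$, with equality when $\varphi=x$. So $\omega=(9/4)^{1/3}$.

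\begin{lem}\label{lem:stationary}
For $\eta>0$ let $v(p)=1-\E{\exp(-\eta^d|F(p)|)}$. Then $v(2\eta x)/\eta\to\varphi(x)$ as $\eta\downarrow0$, for each $x>0$.
\end{lem}

\begin{proof}
The functions $x\mapsto v(2\eta x)/\eta$, extended by zero to $x\ge1/(2\eta)$, are decreasing. By Lemma~\ref{lem:mean} they are at most $x^{1-d}$. By Helly's theorem it suffices to identify any pointwise subsequential limit $\psi$.

Write $S(v)=-\log(1-v)-v$, so $S(v)\sim v^2/2$ as $v\to0$. Letting $n\to\infty$ in (\ref{eq:rec}) gives
\begin{equation}\label{eq:stat}
S(v)=\eta^d-(v-Kv)=\eta^d-p\beta(p)v+Hv .
\end{equation}
If $d=2$, setting $p=2\eta x$ and dividing by $\eta^2$ yields $\psi^2/2=1-x\psi$, as required.

If $d=3$, integrating (\ref{eq:stat}) and using (\ref{eq:ibp}) gives $\int_p^1S(v)=\eta^3(1-p)-pHv(p)$. Eliminating $Hv$ by (\ref{eq:stat}), we obtain
\[
pS(v(p))+p^2\beta(p)v(p)+\int_p^1S(v(s))\dd s=\eta^3 .
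\]
Set $p=2\eta x$ and divide by $\eta^3$. By dominated convergence,
\begin{equation}\label{eq:psi}
x\psi(x)^2+2x^2\psi(x)+\int_x^\infty\psi(y)^2\dd y=1\qquad(x>0).
\end{equation}
Solving this quadratic for $\psi(x)$ shows that $\psi$ is continuous, and then that it is continuously differentiable. Differentiation gives $(x+\psi)\psi'+2\psi=0$. It follows that
\[
\big(\psi(\psi+3x)^2\big)'=3(\psi+3x)\big((x+\psi)\psi'+2\psi\big)=0 .
\]
Since $\psi\le x^{-2}$, equation (\ref{eq:psi}) gives $2x^2\psi\to1$ as $x\to\infty$. So the constant value of $\psi(\psi+3x)^2$ is $9/2$.
\end{proof}

\subsection{The volume of a ball}
In Propositions~\ref{prop:small} and~\ref{prop:large}, $r$ may tend to infinity along any sequence, and the law of $\Theta_0$ may depend on $r$.

\begin{prop}\label{prop:small}
Let $a\to\infty$ with $a=o(r)$, and suppose that
\begin{equation}\label{eq:start}
\liminf_{r\to\infty}\p{xa/r\le\Theta_0\le\rho}>0\qquad\text{for all }x>0,\ \rho\in(0,1).
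\end{equation}
Then $-\log\p{V_r\le r^d/a^{d-1}}\sim d^{-1/(d-1)}a$.
\end{prop}

\begin{proof}
Fix $\sigma>0$ and let $\eta=\sigma a/r$, so that $\eta\to0$ and $\eta r\to\infty$. We first show that
\begin{equation}\label{eq:laplace}
-\log\E{e^{-\eta^dV_r}}\sim\omega\eta r .
\end{equation}

Fix $x>0$ and $\rho\in(0,1)$. While the chain is in $[2\eta x,\rho]$, each step takes it below $2\eta x$ with probability at most $2\eta x\beta(\rho)$. Since $V_r\le\sum_{j<r}|F_j|$,
\[
\E{e^{-\eta^dV_r}}\ge\p{2\eta x\le\Theta_0\le\rho}\,\big(1-2\eta x\beta(\rho)\big)^r\big(1-v(2\eta x)\big)^r .
\]
By (\ref{eq:start}) and Lemma~\ref{lem:stationary}, the right side is $\exp\big(-\eta r(2\beta(\rho)x+\varphi(x)+o(1))\big)$. Letting $\rho\downarrow0$ and optimizing over $x$ gives one half of (\ref{eq:laplace}).

For the other half, fix a small $\delta>0$ and an integer $J\ge\omega/\delta$. Let $n=\lceil\delta r\rceil$ and $v_n(p)=1-\E{\exp(-\eta^dN_n(F(p)))}$. By Lemma~\ref{lem:mean}, for fixed $x>0$,
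\[
0\le v(2\eta x)-v_n(2\eta x)\le\frac{8}{n(2x)^d}=o(\eta).
\]
Put $i(p)=\min(J,\lfloor p/(2\delta\eta)\rfloor)$. For large $r$ and all $p$ we have
\[
v_n(p)\ge\eta\big(\omega-(i(p)+2)\delta\big).
\]
Indeed, if $i(p)=J$ the right side is negative. If $i(p)=i<J$ then $v_n(p)\ge v_n(2\eta(i+1)\delta)\ge\eta(\varphi((i+1)\delta)-\delta)$, and $\varphi(x)\ge\omega-x$.

Now let $f(p)=J^{i(p)}$. By (\ref{eq:jump}), a step from $p$ lowers the index $i=i(p)$ with probability at least $\eta\delta i$, and it never raises the index. Hence
\[
\E{f(\Theta_1)\mid\Theta_0=p}\le\big(1-\eta\delta i(1-1/J)\big)f(p)\le e^{-\eta\delta(i-1)}f(p).
\]
Combining the last two displays,
\[
(1-v_n(p))\,\E{f(\Theta_1)\mid\Theta_0=p}\le e^{-\eta(\omega-3\delta)}f(p).
\]
Since $V_r\ge\sum_{j<r-n}N_n(F_j)$ and $1\le f\le J^J$, iteration gives
\[
\E{e^{-\eta^dV_r}}\le{\mathbf E}\Big[\prod_{j<r-n}(1-v_n(\Theta_j))\Big]\le J^Je^{-\eta(\omega-3\delta)(r-n)} .
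\]
Letting $\delta\downarrow0$ proves (\ref{eq:laplace}).

We finish with the change of measure from the G\"artner--Ellis theorem \cite{DZ}. Let $X=a^{d-1}V_r/r^d$ and $\Lambda(s)=\omega s^{1/d}$. Taking $s=\sigma^d$, (\ref{eq:laplace}) says that $a^{-1}\log\E{e^{-saX}}\to-\Lambda(s)$ for every $s>0$. Let $s_0$ solve $\Lambda'(s_0)=1$. For both values of $d$,
\[
\Lambda(s_0)-s_0=(d-1)(\omega/d)^{d/(d-1)}=d^{-1/(d-1)} .
\]
Markov's inequality gives $\limsup a^{-1}\log\p{X\le1}\le s_0-\Lambda(s_0)$.

Conversely, take $s>s_0$, let $b=\Lambda'(s)<1$, and let $\tilde{\mathbf P}$ have density proportional to $e^{-saX}$. For $|t|<s$ we have $a^{-1}\log\tilde{\mathbf E}[e^{taX}]\to\Lambda(s)-\Lambda(s-t)$. This limit has derivative $b$ at $t=0$, so Chernoff's bound shows that $X\to b$ in $\tilde{\mathbf P}$-probability. For $0<\eps<1-b$,
\[
\p{X\le1}\ge\E{e^{-saX}}\,e^{sa(b-\eps)}\,\tilde{\mathbf P}\{|X-b|\le\eps\}=e^{a(s(b-\eps)-\Lambda(s)+o(1))}.
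\]
Let $\eps\downarrow0$ and then $s\downarrow s_0$.
\end{proof}

The uniform law satisfies (\ref{eq:start}). Since $|B(\emptyset,r)|=V_{r+1}$, this proves the two lower tail statements of Theorem~\ref{thm:tails}.

\section{{\bf Large balls: the upper tails in Theorem~\ref{thm:tails}}}\label{sec:large}

\subsection{The limiting equation}
For $d=3$ the limiting equation is (\ref{eq:phi3}). For $d=2$ it is
\begin{equation}\label{eq:phi2}
\Phi(t,x)=\int_0^te^{-xs}\Big(q+\tfrac12\Phi(t-s,x)^2\Big)\dd s .
\end{equation}
In either case write $\Phi=\sum_{k\ge1}q^k\Phi_k$ for the formal solution, and put $\kappa_d=\limsup_k\Phi_k(1,0)^{1/k}$. By induction, $\Phi_k$ is non-negative, is decreasing in $x$, and satisfies
\begin{equation}\label{eq:scaling}
\Phi_k(t,x)=t^{dk-1}\Phi_k(1,tx),\qquad \lim_{x\downarrow0}\Phi_k(t,x)=\Phi_k(t,0).
\end{equation}
For $0<q<1/\kappa_d$ the series is therefore bounded by $\Phi(1,0)<\infty$ on $[0,1]\times[0,\infty)$. By Tonelli's theorem it solves the equation there.

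\begin{lem}\label{lem:kappa}
We have $\kappa_2=2/\pi^2$ and $1/32<\kappa_3<1/25$.
\end{lem}

\begin{proof}
For $d=2$ we have $\Phi(t,0)=\sqrt{2q}\tan(t\sqrt{q/2})$. At $t=1$, this series in $q$ has radius of convergence $\pi^2/2$.

For $d=3$ let $f_k(t)=\Phi_k(t,0)$, $g_k(t)=\int_0^\infty\Phi_k(t,x)\dd x$ and $Q_k=\sum_{i=1}^{k-1}\Phi_i\Phi_{k-i}$. Integrating (\ref{eq:phi3}) over $x$, and also evaluating it at $x=0$, gives $g_1=t/2$ and
\[
g_k'(t)=\tfrac12\int_0^\infty Q_k(t,y)\dd y\quad(k\ge2),\qquad f_k'(t)=g_k(t)+\tfrac12Q_k(t,0)\quad(k\ge1).
\]
Monotonicity in $x$ gives $\int_0^\infty\Phi_i\Phi_{k-i}\dd y\le f_ig_{k-i}$. By induction and (\ref{eq:scaling}), each $f_k$ and $g_k$ is a monomial in $t$ with finite coefficient. The power series $f=\sum_kf_k$ and $g=\sum_kg_k$ satisfy, coefficientwise,
\[
f'=g+\tfrac12f^2,\qquad \tfrac12\le g'\le\tfrac12(1+fg).
\]
So the coefficients of $f$ lie between those of the solutions $f_-$ and $f_+$ of the two extreme systems, started from zero.

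These solutions are $f_\pm=-2\psi_\pm'/\psi_\pm$, where $\psi_-''=-t\psi_-/4$ and $\psi_+'''=-\psi_+/4$, with $\psi_\pm=1+O(t^3)$. With $y=t^3/4$,
\[
\psi_-=1-\frac y6+\frac{y^2}{180}-\frac{y^3}{12960}+\frac{y^4}{1710720}-\cdots,\qquad
\psi_+=\sum_{k\ge0}\frac{(-y)^k}{(3k)!}.
\]
By Pringsheim's theorem, the radius of convergence of $f_\pm$ is the first positive zero of $\psi_\pm$. The alternating series bounds show that $\psi_-<-0.01$ at $y=8$, and that $\psi_+>0.01$ for $0\le y\le25/4$. The radius of convergence of $f$ is $\kappa_3^{-1/3}$, so $25<1/\kappa_3<32$.
\end{proof}

\subsection{Convergence up to the blow-up}

\begin{lem}\label{lem:conv}
For $0<q<1/\kappa_d$ and $x\ge0$, we have $r\,u_r(2x/r;q/r^d)\to\Phi(1,x)$ as $r\to\infty$.
\end{lem}

\begin{proof}
Write $z=q/r^d$ and $u_n=u_n(\cdot\,;z)$. This is non-negative, increasing in $n$ and decreasing in $p$. With $R(u)=u-\log(1+u)\le u^2/2$, the recursion (\ref{eq:rec}) reads
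\begin{equation}\label{eq:diff}
u_{n+1}-u_n=z+R(u_{n+1})-(u_n-Ku_n).
\end{equation}
Let $L=\Phi(1,0)+1$, and let $n_r$ be the largest $n\le r$ with $u_n(0)\le L/r$. Constants $C$ in this proof depend only on $q$.

For $n<n_r$ we have $u_{n+1}\le z+Ku_n+\frac L{2r}u_{n+1}$. Since $1+Km=m$, induction gives $u_n\le(1-L/2r)^{-n}zm\le Czm$ on $(0,1)$ for $n\le n_r$. Define
\[
\Phi^{(r)}(t,x)=r\,u_{\lfloor rt\rfloor\wedge n_r}(2x/r)
\]
for $x<r/2$, and $\Phi^{(r)}(t,x)=0$ for $x\ge r/2$. Then
\begin{equation}\label{eq:dom}
0\le\Phi^{(r)}(t,x)\le\min(L,Cx^{1-d}).
\end{equation}
In particular $Hu_n\le C/r^2$ for $n\le n_r$. So (\ref{eq:diff}) gives
\[
|\Phi^{(r)}(t,x)-\Phi^{(r)}(t',x)|\le C(1+x)(|t-t'|+1/r).
\]
Apply Helly's theorem at rational times and use this estimate. Every sequence of values of $r$ then has a subsequence along which $n_r/r\to\tau\in[0,1]$ and $\Phi^{(r)}\to\Psi$ at every point of $[0,1]\times[0,\infty)$. The limit $\Psi$ is continuous in $t$, decreasing in $x$, and obeys (\ref{eq:dom}).

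Sum (\ref{eq:diff}) over $n<\lfloor rt\rfloor\wedge n_r$ at $p=2x/r$, multiply by $r$, and pass to the limit. If $d=2$ we get $\Psi(t,x)=\int_0^t(q-x\Psi+\Psi^2/2)(s,x)\dd s$ for $t\le\tau$. This is equivalent to (\ref{eq:phi2}).

If $d=3$, put $\Gamma(t,x)=\int_x^\infty\Psi(t,y)\dd y$. By (\ref{eq:dom}) and dominated convergence, $r^2Hu_{\lfloor rt\rfloor\wedge n_r}(2x/r)\to\Gamma(t,x)$. For $t\le\tau$ we get
\begin{equation}\label{eq:sys1}
\Psi(t,x)=\int_0^t\big(-x\Psi+\Gamma+\tfrac12\Psi^2\big)(s,x)\dd s .
\end{equation}
The parameter $q$ has disappeared, and we recover it from (\ref{eq:ibp}). Integrating (\ref{eq:diff}) over $(p,1)$ gives
\[
\int_p^1(u_{n+1}-u_n)=z(1-p)+\int_p^1R(u_{n+1})-pHu_n(p).
\]
Sum over $n$ as before, multiply by $r^2/2$, and use dominated convergence again. This yields
\begin{equation}\label{eq:sys2}
\Gamma(t,x)=\int_0^t\Big(-x\Gamma(s,x)+\frac q2+\frac12\int_x^\infty\Psi(s,y)^2\dd y\Big)\dd s .
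\end{equation}
Solve (\ref{eq:sys2}) and then (\ref{eq:sys1}) with the integrating factor $e^{xt}$. The result is that $\Psi$ satisfies (\ref{eq:phi3}) for $t\le\tau$.

In both cases, repeated substitution into the equation shows that $\Psi$ dominates each partial sum of $\sum_kq^k\Phi_k$. So $\Phi\le\Psi$ for $t\le\tau$. Let $\Delta(t)$ be the supremum of $\Psi-\Phi$ over $[0,t]\times[0,\infty)$. Subtracting the two equations, and using $\Psi^2-\Phi^2\le2\Psi(\Psi-\Phi)$ and (\ref{eq:dom}), we find $\Delta(t)\le C\int_0^t\Delta$. By Gronwall's inequality, $\Psi=\Phi$ for $t\le\tau$.

It follows that $ru_{n_r}(0)\to\Phi(\tau,0)\le L-1$ along the subsequence. By (\ref{eq:rec}),
\[
u_{n_r+1}(0)=\exp\big(z+u_{n_r}(0)+Hu_{n_r}(0)\big)-1=u_{n_r}(0)+O(r^{-2}),
\]
which is eventually less than $L/r$. By maximality of $n_r$, eventually $n_r=r$. Hence $\tau=1$, and every subsequential limit at $t=1$ equals $\Phi(1,\cdot)$.
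\end{proof}

We note two consequences. First, (\ref{eq:V}) and monotonicity give, whatever the law of $\Theta_0$,
\begin{equation}\label{eq:mgf}
\E{e^{qV_r/r^d}}\le\big(1+u_r(0;q/r^d)\big)^r=O(1)\qquad(0<q<1/\kappa_d).
\end{equation}
Second, $r\,u_r(2x/r;q/r^d)$ is a power series in $q$ with non-negative coefficients. By Lemma~\ref{lem:conv}, these series are locally bounded in the disc $|q|<1/\kappa_d$. Vitali's theorem gives convergence of the coefficients:
\begin{equation}\label{eq:moments}
\frac{r^{1-dk}}{k!}\,\E{N_r(F(2x/r))^k}\to\Phi_k(1,x)\qquad(k\ge1,\ x\ge0).
\end{equation}

\subsection{Moments of growing order}

\begin{lem}\label{lem:amplify}
For every $q>1/\kappa_d$ there is an integer $k\ge1$ with the following property. If $j\to\infty$ with $j=o(r)$, and $\ell=jk$, then for all large $r$ and every law of $\Theta_0$,
\[
\E{(V_r/r^d)^\ell}\ge\ell!\,q^{-\ell}.
\]
\end{lem}

\begin{proof}
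Choose $q_1>1/\kappa_d$ and $\delta\in(0,1/7)$ with $q_1<(1-3\delta)^dq$. There are arbitrarily large $k$ with $\Phi_k(1,0)>q_1^{-k}$. Fix one for which also
\begin{equation}\label{eq:kchoice}
\frac\delta8\Big(\frac{(1-3\delta)^dq}{q_1}\Big)^k\ge2 .
\end{equation}
By (\ref{eq:scaling}) we may fix $x\in(0,1)$ with $\Phi_k(1,x)>q_1^{-k}$. Let $h=\lfloor\delta r\rfloor$, $n=r-3h$ and $p=2x/n$. For large $r$ we have $\delta\le h/n\le1/4$ and, by (\ref{eq:moments}),
\[
\mu:=\frac1{k!}\E{N_n(F(p))^k}\ge\frac1n\Big(\frac{n^d}{q_1}\Big)^k .
\]

The vertices of type $p$ in $F(p)$ form a Poisson$(\alpha)$ Galton--Watson tree, where $\alpha=1-p\beta(p)\ge1-2/n$. Let $Z_h$ be the size of its generation $h$. These $Z_h$ vertices are the roots of independent copies of $F(p)$. So $N_{h+n}(F(p))$ is at least a sum of $Z_h$ independent copies of $N_n(F(p))$. Expand the $\ell$th power of this sum, and keep only the terms in which $j$ different summands each appear to the power $k$. This gives
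\begin{equation}\label{eq:multinomial}
\frac1{\ell!}\E{N_{h+n}(F(p))^\ell}\ge\gamma_h(j)\,\mu^j,\qquad\text{where }\gamma_h(j)=\E{\binom{Z_h}j}.
\end{equation}

The series $G_h(w)=\sum_{j\ge1}\gamma_h(j)w^j$ satisfy $G_0(w)=w$ and $G_{h+1}(w)=G_h(e^{\alpha w}-1)$. Keeping two terms in the coefficient of $w^j$,
\[
\gamma_{h+1}(j)\ge\alpha^j\Big(\gamma_h(j)+\frac{j-1}2\gamma_h(j-1)\Big).
\]
Induction on $h$ gives $\gamma_h(j)\ge\alpha^{jh}2^{1-j}h(h-1)\cdots(h-j+2)$. For our parameters $\alpha^h\ge1/2$, and $j\le h/2$ when $r$ is large. Therefore $\gamma_h(j)\ge h^{-1}(h/8)^j$.

By (\ref{eq:jump}), whatever the law of $\Theta_0$, we have $\p{\Theta_h<p}\ge1-(1-p/2)^h\ge c_0$, where $c_0=1-e^{-x\delta}$. On this event each of the $h$ trees $F_i$, $h\le i<2h$, dominates $F(p)$ and contributes at least $N_{h+n}(F_i)$ to $V_r$. The $\ell$th power of a sum of non-negative terms is at least the sum of their $\ell$th powers. So (\ref{eq:multinomial}) and (\ref{eq:kchoice}) give
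\[
\frac1{\ell!}\E{V_r^\ell}\ge c_0h\,\gamma_h(j)\mu^j\ge c_0\Big(\frac h{8n}\Big(\frac{n^d}{q_1}\Big)^k\Big)^j\ge c_02^j\Big(\frac{r^d}q\Big)^\ell .
\]
Since $j\to\infty$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:large}
Let $a\to\infty$ with $a=o(r)$. For any laws of $\Theta_0$, we have $-\log\p{V_r\ge ar^d}\sim a/\kappa_d$.
\end{prop}

\begin{proof}
The upper bound on the probability follows from (\ref{eq:mgf}) and Markov's inequality. For the lower bound let $X=V_r/(\kappa_dr^d)$ and fix $\zeta\in(0,1)$. The function $se^{-s}$ has its unique maximum $1/e$ at $s=1$. So we may fix $\eps\in(0,\zeta)$ for which
\[
b:=\sup\big\{se^{-(1-\eps)s}:s\ge0,\ |s-1|>\zeta\big\}<\frac1{e(1+\eps)} .
\]
Take $k$ from Lemma~\ref{lem:amplify} with $q=(1+\eps)/\kappa_d$. Let $\ell$ be the least multiple of $k$ with $(1-\zeta)\kappa_d\ell\ge a$. For large $r$, the lemma and the bound $\ell!\ge(\ell/e)^\ell$ give
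\[
\E{(X/\ell)^\ell}\ge\big(e(1+\eps)\big)^{-\ell}.
\]
On the other hand, by (\ref{eq:mgf}),
\[
\E{(X/\ell)^\ell;\ |X/\ell-1|>\zeta}\le b^\ell\,\E{e^{(1-\eps)X}}=O(b^\ell).
\]
So eventually the event $\{|X/\ell-1|\le\zeta\}$ contributes at least half of the preceding lower bound. Hence
\[
\p{V_r\ge ar^d}\ge\p{|X/\ell-1|\le\zeta}\ge\tfrac12\big(e(1+\zeta)^2\big)^{-\ell}.
\]
Since $\ell\sim a/((1-\zeta)\kappa_d)$ and $\zeta$ is arbitrary, the result follows.
\end{proof}

Together with Lemma~\ref{lem:kappa}, this completes the proof of Theorem~\ref{thm:tails}.

\section{{\bf Volume growth: a proof of Theorems~\ref{thm:M} and~\ref{thm:T}}}\label{sec:lil}

Now $\Theta_0$ is uniform. We must show that almost surely
\begin{equation}\label{eq:goal}
\limsup_{r\to\infty}\frac{V_r}{r^d\log\log r}=\kappa_d,\qquad
\liminf_{r\to\infty}\frac{V_r(\log\log r)^{d-1}}{r^d}=\frac1d .
\end{equation}

\subsection{Bounds valid for all large radii}
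Fix $\eps>0$. By Propositions~\ref{prop:large} and~\ref{prop:small}, each of the events
\[
\big\{V_r\ge(1+\eps)\kappa_dr^d\log\log r\big\},\qquad
\Big\{V_r\le\frac{r^d}{d\,((1+\eps)\log\log r)^{d-1}}\Big\}
\]
has probability $(\log r)^{-1-\eps+o(1)}$. This is summable along $r=\lfloor(1+\eps)^k\rfloor$. Apply the Borel--Cantelli lemma, interpolate using the monotonicity of $V_r$, and let $\eps\downarrow0$. This shows that the upper limit in (\ref{eq:goal}) is at most $\kappa_d$, and the lower limit is at least $1/d$.

\subsection{The bounds are attained}
Let $r_k=(k!)^{10}$ and $s_k=r_k-r_{k-1}$. Then $s_k\sim r_k$ and $\log\log r_k\sim\log k$. Let $\cG_k$ be generated by $(\Theta_j,j\le r_k)$ and $(F_j,j<r_k)$, and put
\[
V_k'=\sum_{r_{k-1}\le j<r_k}N_{r_k-j}(F_j),\qquad Y_k=\sum_{j<r_{k-1}}|F_j| .
\]
Then $V_k'\le V_{r_k}\le V_k'+Y_k$, and $V_k'$ is $\cG_k$-measurable. Given $\cG_{k-1}$, it is distributed as $V_{s_k}$ for the chain started from $\Theta_{r_{k-1}}$.

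By (\ref{eq:jump}), $\Theta_n\to0$ almost surely, and $\p{\Theta_n<y}\le(n+1)y$. So the event $\{\Theta_{r_{k-1}}<k^{-2}/r_{k-1}\}$ has probability at most $2k^{-2}$. Off this event, Lemma~\ref{lem:mean} bounds the conditional mean of $Y_k$, given the chain, by $2k^4r_{k-1}^d$. By Markov's inequality and the Borel--Cantelli lemma, almost surely for all large $k$,
\begin{equation}\label{eq:past}
\Theta_{r_{k-1}}\ge k^8/r_k\qquad\text{and}\qquad Y_k\le k^6r_{k-1}^d\le k^{-14}r_k^d .
\end{equation}

Fix $\eps\in(0,1)$ and consider the events
\[
A_k=\big\{V_k'\ge(1-\eps)\kappa_ds_k^d\log k\big\},\qquad
A_k'=\Big\{V_k'\le\frac{s_k^d}{d\,((1-\eps)\log k)^{d-1}}\Big\}.
\]
For almost every realization, the point masses at $\Theta_{r_{k-1}}$ satisfy (\ref{eq:start}) with $r=s_k$ and $a$ any constant multiple of $\log k$. This follows from (\ref{eq:past}) and the fact that $\Theta_n\to0$. So Propositions~\ref{prop:large} and~\ref{prop:small} give, almost surely,
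\[
\p{A_k\mid\cG_{k-1}}=k^{-1+\eps+o(1)},\qquad\p{A_k'\mid\cG_{k-1}}=k^{-1+\eps+o(1)} .
\]
Both series diverge. By L\'evy's conditional Borel--Cantelli lemma, $A_k$ and $A_k'$ each occur infinitely often. By (\ref{eq:past}), $Y_k=o(r_k^d/\log^{d-1}k)$. Letting $\eps\downarrow0$ completes the proof of (\ref{eq:goal}). \qed

\section{{\bf Return probabilities: a proof of Theorem~\ref{thm:walk}}}\label{sec:walk}

In this section $d=3$. We combine volume and resistance bounds, as in \cite{BK,NT}. Following \cite{BK}, resistance is controlled through the number $D_r$ of vertices of $M$ at height $r$ which have a descendant at height $2r$.

\begin{lem}\label{lem:height}
There are constants $C_0,\sigma>0$ such that, for all $n\ge1$, $p\in[0,1)$ and $r\ge9$,
\[
\chi_n(p):=\p{F(p)\text{ has height at least }n}\le\frac{C_0}ne^{-np/8},\qquad\E{e^{\sigma D_r}}\le e^{\sigma+1}.
\]
\end{lem}

\begin{proof}
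Let $e_n(p)=e^{-np/8}$, so that $Ke_n\le(1-p/2+8/n)e_n$. Choose $C_0\ge2$ such that $\frac{C_0}2e^{-y/8}+y/4\ge10$ for all $y\ge0$. The first bound holds for $n=1$; assume it for $n$. We have $\chi_{n+1}=1-\exp(-K\chi_n)$ and $1/(1-e^{-y})\ge1/2+1/y$. Using also $1/(1+y)\ge1-y$,
\[
\frac{C_0e_n}{\chi_{n+1}}\ge\frac{C_0e_n}2+n+\frac{np}2-8\ge n+2+\frac{np}4\ge(n+1)e^{p/8}.
\]
This is the bound for $n+1$.

Next, let $1+w_n(p)=\E{e^{\sigma D}}$, where $D$ counts the vertices of $F(p)$ at height $n$ with a descendant at height $n+r$. Then $w_0=(e^\sigma-1)\chi_r$ and $w_{n+1}=\exp(Kw_n)-1$. If $w_n\le ce_r/r$ with $c\le1$, then $Kw_n\le9/r\le1$, and so $w_{n+1}\le(1+8/r)(1+9/r)ce_r/r$. Choose $\sigma$ with $(e^\sigma-1)C_0\le e^{-17}$. Then $w_n\le1/r$ for all $n\le r$. Apart from $b_r$, each vertex counted by $D_r$ lies at height $r-j$ in some $F_j$ with $j<r$. Hence $\E{e^{\sigma D_r}}\le e^\sigma(1+1/r)^r$.
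\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Below, $c$ and $C$ are positive constants which may depend on the realization of $M$. We write $L$ for $\log\log n$, $\log\log N$ or $\log\log r$; these will always be asymptotically equal.

For $N\ge1$, let $\cC(N)$ be the infimum of
\[
\sum_{uv\in E(M)}(f(u)-f(v))^2+\frac1N\sum_v\deg(v)f(v)^2
\]
over finitely supported $f$ with $f(\emptyset)=1$. This is the quadratic form of $1+1/N-P$ on $\ell^2(\deg)$, where $P$ is the transition operator of the walk. The variational formula for the inverse gives
\[
G(N):=\sum_{i\ge0}(1+1/N)^{-2i-1}\ret_i=\frac{\deg(\emptyset)}{\cC(N)} .
\]
By the spectral theorem $\ret_i$ is decreasing, so
\begin{equation}\label{eq:abel}
n\,\ret_n\le e^2G(n),\qquad G(N)\le\sum_{i<n}\ret_i+N\ret_n .
\end{equation}

For every $r$ we have
\begin{equation}\label{eq:cap}
\frac14\min\Big(\frac1r,\frac{V_r}N\Big)\le\cC(N)\le\frac{D_r}r+\frac{2V_{2r+1}}N .
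\end{equation}
For the lower bound, either $f\ge1/2$ at all heights less than $r$, or $f$ drops by $1/2$ along a path of length less than $r$. For the upper bound, take $f(v)=(1-h(v)/r)_+$. Here $h(v)$ is the greatest height of an ancestor of $v$ (possibly $v$ itself) which lies on a path from $\emptyset$ to height $2r$. This function vanishes from height $2r$ on. It changes by $1/r$ across at most $rD_r$ edges, and is constant across all others.

Taking $r\sim N^{1/4}L^{1/2}$ in (\ref{eq:cap}), Theorem~\ref{thm:M} gives $G(N)\le CN^{1/4}L^{1/2}$. Hence $\ret_n\le Cn^{-3/4}L^{1/2}$.

By Lemma~\ref{lem:height} and Borel--Cantelli, $D_r\le CL$ for large powers of two. Taking such an $r$ of order $N^{1/4}$ gives $G(N)\ge cN^{1/4}/L$. Now apply (\ref{eq:abel}) with $N=AnL^6$. For a large enough constant $A$, the sum $\sum_{i<n}\ret_i\le Cn^{1/4}L^{1/2}$ is at most half of this lower bound. So $\ret_n\ge cN^{-3/4}/L\ge cn^{-3/4}L^{-11/2}$.

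By Theorem~\ref{thm:M} there are arbitrarily large $r$ with $V_r\ge cr^3L$. For these, take $n=N=\lfloor r^4L\rfloor$. Then $G(n)\le Cr$, and so $\ret_n\le Cn^{-3/4}L^{-1/4}$.

It remains to show that the upper limit is positive. With the notation of Section~\ref{sec:lil}, let $r=\lfloor r_k/3\rfloor$ and $y=\log k/(2r_k)$. By (\ref{eq:past}) and (\ref{eq:jump}), almost surely for all large $k$,
\[
\p{\Theta_{r_k}\ge y\mid\cG_{k-1}}\ge(1-y)^{r_k}=k^{-1/2+o(1)}.
\]
Condition further on the chain, on this event, and consider the trees $F_j$ with $r_{k-1}\le j<r_k$. By Lemma~\ref{lem:mean} their total size has mean at most $8r_k^3/\log^2k$. By Lemma~\ref{lem:height}, with probability $1-o(1)$ they all have height less than $r$. So by Markov's inequality and L\'evy's lemma, for infinitely many $k$ these trees all have height less than $r$ and have total size at most $16r_k^3/\log^2k$.

The probability that some $F_j$ with $j<r_{k-1}$ has height at least $r$ is $O(k^{-10})$, which is summable. The total size of these earlier trees is bounded in (\ref{eq:past}). Thus there are arbitrarily large $r$ with $D_r=1$ and $V_{2r+1}\le Cr^3/L^2$. For these $r$, taking $N=r^4/L^2$ in (\ref{eq:cap}) gives $G(N)\ge cN^{1/4}L^{1/2}$. This would be impossible if $\ret_n=o(n^{-3/4}L^{1/2})$.
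\end{proof}

\section*{List of notation}
\begin{center}
\begin{tabular}{ll}
$d$ & Equals $3$ for $M$ and $2$ for $T$.\\
$\beta$, $F(p)$, $\Theta_j$ & Offspring intensity, branching tree and backbone types; Section~\ref{sec:structure}.\\
$N_n(F)$, $V_r$ & Number of vertices below height $n$ in $F$; the volume (\ref{eq:V}).\\
$K$, $H$, $u_n$ & Mean offspring operator, its integral part, and the solution of (\ref{eq:rec}).\\
$\varphi$, $\omega$ & Limiting Laplace exponent, and $\inf_x(x+\varphi(x))$; Section~\ref{sec:small}.\\
$\Phi$, $\Phi_k$, $\kappa_d$ & Solution of (\ref{eq:phi3}) or (\ref{eq:phi2}), its coefficients, and their growth rate.
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AB} L. Addario-Berry. The local weak limit of the minimum spanning tree of the complete graph. arXiv:1301.1667, 2013.

\bibitem{AGK} L. Addario-Berry, S. Griffiths and R. J. Kang. Invasion percolation on the Poisson-weighted infinite tree. {\em Ann. Appl. Probab.} 22 (2012), 931--970.

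\bibitem{AS} D. Aldous and J. M. Steele. The objective method: probabilistic combinatorial optimization and local weak convergence. In {\em Probability on Discrete Structures}, Springer, 2004, 1--72.

\bibitem{AGHS} O. Angel, J. Goodman, F. den Hollander and G. Slade. Invasion percolation on regular trees. {\em Ann. Probab.} 36 (2008), 420--466.

\bibitem{AnS} O. Angel and D. S\'enizergues. The scaling limit of the root component in the wired minimal spanning forest of the Poisson weighted infinite tree. arXiv:2312.14640.

\bibitem{BK} M. T. Barlow and T. Kumagai. Random walk on the incipient infinite cluster on trees. {\em Illinois J. Math.} 50 (2006), 33--65.

\bibitem{DZ} A. Dembo and O. Zeitouni. {\em Large Deviations Techniques and Applications}, second edition. Springer, 1998.

\bibitem{DW} T. Duquesne and G. Wang. Exceptionally small balls in stable trees. arXiv:1111.3465.

\bibitem{JR} T. S. Jackson and N. Read. Theory of minimum spanning trees I: mean-field theory and strongly disordered spin-glass model. {\em Phys. Rev. E} 81 (2010), 021130.

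\bibitem{LPS} R. Lyons, Y. Peres and O. Schramm. Minimal spanning forests. {\em Ann. Probab.} 34 (2006), 1665--1692.

\bibitem{Mak} L. Makowiec. Fixed forests in the minimum spanning tree and cubic volume growth. arXiv:2608.10654, 2026.

\bibitem{NT} A. Nachmias and P. Tang. The wired minimal spanning forest on the Poisson-weighted infinite tree. {\em Ann. Appl. Probab.} 34 (2024), 2415--2446.

\end{thebibliography}

\end{document}
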